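\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=blue,urlcolor=black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of a Laguerre maximal inequality]{A short proof of the
non-centered maximal inequality over $\ell^q$ balls for Laguerre-type measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this note, we give a short proof of a theorem of Bui and Ly: for the measures
\[
 d\mu_\alpha(x)=\prod_{j=1}^d|x_j|^{\alpha_j}e^{-|x_j|}\,dx,\qquad \alpha_j>-1,
\]
the non-centered maximal operator over $\ell^q$ balls is bounded on
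$L^p(d\mu_\alpha)$ whenever $d\ge1$, $1\le q\le\infty$ and $1<p<\infty$.
After conjugation by an exponential, the operator is dominated pointwise by
$d!$ strong maximal operators for product measures. One argument covers all
centers and radii, and it gives a bound independent of $q$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The non-centered Hardy--Littlewood maximal operator of any locally finite
measure on the line is of weak type $(1,1)$, and its $L^p$ bounds follow by
interpolation. In higher dimensions this route may be closed if the measure is
not doubling. For the Gaussian measure, the weak type estimate is false by a
result of Sj\"ogren \cite{Sjogren}, while the $L^p$ bounds for $p>1$ are true by
a result of Forzani, Scotto, Sj\"ogren and Urbina \cite{FSSU}.

We are concerned with the non-doubling measures
\[
 d\mu_\alpha(x)=\prod_{j=1}^d|x_j|^{\alpha_j}e^{-|x_j|}\,dx,
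 \qquad x\in\R^d,\quad \alpha\in(-1,\infty)^d.
\]
Denote the $\ell^q$ norm on $\R^d$ by $|\cdot|_q$ and its open balls by
$B_q(z,r)$, and put
\[
 M_{\mu_\alpha,q}f(x)=\sup_{B=B_q(z,r)\ni x}\frac1{\mu_\alpha(B)}
 \int_B|f|\,d\mu_\alpha .
\]
Nowak, Sasso, Sj\"ogren and Stempak \cite{NSSS} obtained $L^p$ bounds for
$\alpha=0$ when $q\in\{1,\infty\}$, and when $q=2$ and $d\le4$. They raised the
problems of removing the restriction on $d$ and of allowing general $\alpha$.
Bui and Ly \cite[Theorem~1.1]{BL} recently solved both, for every $q$. We give
a new proof of their theorem, with the small addition that the constant does not
depend on $q$.

\begin{theorem}\label{thm:main}
Given $d\ge1$, $\alpha\in(-1,\infty)^d$ and $1<p<\infty$, there exists
$C=C(d,p,\alpha)$ such that
\[
 \norm{M_{\mu_\alpha,q}f}_{L^p(\R^d,d\mu_\alpha)}
 \le C\norm{f}_{L^p(\R^d,d\mu_\alpha)}
\]
for all $1\le q\le\infty$ and all $f\in L^p(\R^d,d\mu_\alpha)$.
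\end{theorem}

A separate result of \cite{BL}, which we do not revisit, is that weak type
$(1,1)$ fails for $d\ge2$.

To our knowledge, the only earlier proof of the $L^p$ bounds in this generality
is that of \cite{BL}. It first disposes of small balls and of balls that come
near the origin. It then computes the dimensions of the sections of the
remaining balls by the hyperplanes $x_1+\dots+x_d=t$, through Taylor estimates
for $1<q<\infty$ and a different construction for $q=1$. Finally, it estimates
the operator between pairs of strips, integrating out a set of coordinates that
depends on the ball and on the strips.

We replace these steps by two observations. The first concerns the caps cut
from a ball by the positive orthant and a half-space $x_1+\dots+x_d<t$. By
convexity, the volume of a cap is comparable to a product of its widths
(Lemma~\ref{lem:volume}), and the widths themselves never have to be computed.
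The second is that $\prod_jx_j^{\alpha_j}\,dx$ is still a product measure when
the ratios of consecutive partial sums of the $x_j$, together with the full
sum, serve as coordinates. If the $x_j$ are listed in order of decreasing
width, a cap fills a fixed proportion of a rectangle in these coordinates.
This leads to the pointwise estimate \eqref{eq:pointwise}. The only result we
quote is the one-dimensional maximal theorem.

Several ingredients come from earlier work. The reduction to the orthant is in
\cite[Proposition~2.1]{NSSS} and \cite[Lemma~2.1]{BL}. The plan of passing to a
strong maximal operator with a polynomial loss, and of absorbing the loss by
splitting the exponential according to $1/p+1/p'=1$, is that of the proof for
$q=1$ and $\alpha=0$ in \cite[Section~4]{NSSS}. The Lagrange multiplier
identity \eqref{eq:split} is a variant of \cite[Lemmas~3.1 and~3.2]{BL}. Our
coordinates are the classical beta--gamma, or stick-breaking, coordinates of
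probability theory (see \cite{Lukacs} and \cite[Section~2.1]{GS}), and a related
beta integral appears in \cite[Section~3.4]{BL}. Lemma~\ref{lem:weight} is the
usual argument for Muckenhoupt weights; see \cite[Chapter~7]{Duo}.

Section~\ref{sec:prelim} contains the reduction to the orthant and the
properties of the new coordinates. In Section~\ref{sec:proof} we estimate the
caps and deduce Theorem~\ref{thm:main}.

\section{Preliminaries and reductions}\label{sec:prelim}

\subsection{Notation}

Let $\R^d_+=(0,\infty)^d$, and put
\[
 S_k(x)=x_1+\dots+x_k,\qquad \Sigma=S_d,\qquad
 d\omega(x)=\prod_{j=1}^dx_j^{\alpha_j}\,dx ,
\]
so that $d\mu_\alpha=e^{-\Sigma}\,d\omega$ on $\R^d_+$. We use $|A|$ for
Lebesgue measure, $\one_A$ for an indicator function, $e_j$ for the $j$-th unit
vector, and $p'$ for $p/(p-1)$. A \emph{rectangle} is a product of nonempty
bounded open intervals. Empty products equal $1$. Implicit constants may depend
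on $d$, $p$ and $\alpha$, and on nothing else.

\subsection{Reduction to the positive orthant}

A \emph{truncated ball} is a set $E=B_q(m,r)\cap\R^d_+$ with
$m\in[0,\infty)^d$ and $r>0$. For $x\in\R^d_+$, let $M^+f(x)$ be the supremum
of the $\mu_\alpha$-averages of $|f|$ over the truncated balls containing $x$.

\begin{lemma}\label{lem:orthant}
The norm of $M_{\mu_\alpha,q}$ on $L^p(\R^d,d\mu_\alpha)$ is at most $2^d$
times the norm of $M^+$ on $L^p(\R^d_+,d\mu_\alpha)$.
\end{lemma}

\begin{proof}
Write $x^*=(|x_1|,\dots,|x_d|)$, and set $F(y)=\sum_{x:\,x^*=y}|f(x)|$ for
$y\in\R^d_+$. Given $B=B_q(z,r)$, let $E=B_q(z^*,r)\cap\R^d_+$. A change of
signs taking $z^*$ to $z$ maps $E$ into $B$, so
$\mu_\alpha(E)\le\mu_\alpha(B)$. Since $|x^*-z^*|_q\le|x-z|_q$, we have
$x^*\in E$ for every $x\in B$ with no zero coordinate, so
$\int_B|f|\,d\mu_\alpha\le\int_EF\,d\mu_\alpha$. Hence
$M_{\mu_\alpha,q}f(x)\le M^+F(x^*)$ almost everywhere, and
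$\norm{M_{\mu_\alpha,q}f}_p\le2^{d/p}\norm{M^+F}_p$. By H\"older's inequality,
$\norm F_p\le2^{d/p'}\norm f_p$.
\end{proof}

\subsection{Product coordinates}

Define a diffeomorphism $u$ of $\R^d_+$ onto $U=(0,1)^{d-1}\times(0,\infty)$ by
\[
 u_k=\frac{S_k}{S_{k+1}}\quad(1\le k<d),\qquad u_d=S_d .
\]
Its inverse is given by $S_k=u_k\cdots u_d$, $x_1=S_1$ and
$x_{k+1}=(1-u_k)S_{k+1}$. The maps $x\mapsto S$ and $S\mapsto u$ have
triangular Jacobian matrices, which gives
\begin{equation}\label{eq:jacobian}
 du=\frac{dx}{S_2\cdots S_d}.
\end{equation}
Therefore $u$ carries $\omega$ to the product measure $d\nu=W(u)\,du$, where
\begin{equation}\label{eq:W}
 W(u)=\prod_{k=1}^du_k^{\alpha_1+\dots+\alpha_k+k-1}
      \prod_{k=1}^{d-1}(1-u_k)^{\alpha_{k+1}} .
\end{equation}
All the exponents in \eqref{eq:W} are greater than $-1$.

The same construction can be made after listing the pairs $(x_j,\alpha_j)$ in
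any order. A \emph{cell} is a set $Q=u^{-1}(R)$, where $R\subset U$ is a
rectangle and $u$ is the map belonging to one of these $d!$ orders. Put
\[
 \mathcal Ng(x)=\sup_{\text{cells }Q\ni x}\frac1{\omega(Q)}\int_Q|g|\,d\omega .
\]

\begin{lemma}\label{lem:strong}
For $1<p<\infty$, the operator $\mathcal N$ is bounded on $L^p(\R^d_+,d\omega)$.
\end{lemma}

\begin{proof}
For any locally finite Borel measure on $\R$, the non-centered maximal operator
over intervals is bounded on $L^p$ of that measure \cite[p.~45]{Duo}. Since
$\nu$ is a product measure, its maximal operator over rectangles is dominated
by a composition of $d$ such operators, one in each variable. It is thus
bounded on $L^p(d\nu)$, by Fubini's theorem. Now change variables and sum over
the $d!$ orders.
\end{proof}

We also need to compare $\nu$ with Lebesgue measure. Fix
$s=1+d+\sum_j|\alpha_j|$.

\begin{lemma}\label{lem:weight}
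If $R\subset U$ is a rectangle and $A\subset R$ has positive measure, then
\[
 \nu(R)\lesssim\bigl(|R|/|A|\bigr)^s\,\nu(A).
\]
\end{lemma}

\begin{proof}
For $\beta,\gamma>-1$ and a bounded interval $I$ with midpoint $c$, we have
\begin{alignat*}{2}
 \int_It^\beta\,dt&\le C_\beta|I|\,c^\beta
   &\qquad&\text{if }I\subset(0,\infty),\\
 \int_It^\beta(1-t)^\gamma\,dt&\le C_{\beta,\gamma}|I|\,c^\beta(1-c)^\gamma
   &&\text{if }I\subset(0,1).
\end{alignat*}
The first bound holds for $|I|\le c$ because then $c/2\le t\le3c/2$ on $I$, and
for $|I|>c$ because $I\subset(0,2c)$. The second is clear for $|I|\ge1/4$,
since then $1/8\le c\le7/8$. For $|I|<1/4$ it follows from the first, since one
of $t$ and $1-t$ exceeds $1/4$ throughout $I$.

By the choice of $s$, all exponents in $W^{-1/(s-1)}$ are also greater than
$-1$. If $\xi$ is the center of $R$, the two bounds give
\[
 \nu(R)\lesssim|R|\,W(\xi),\qquad
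 \Bigl(\int_RW^{-1/(s-1)}\,du\Bigr)^{s-1}\lesssim\frac{|R|^{s-1}}{W(\xi)} .
\]
Hence, by H\"older's inequality,
\[
 |A|^s\,\nu(R)\le\nu(A)\Bigl(\int_RW^{-1/(s-1)}\,du\Bigr)^{s-1}\nu(R)
 \lesssim\nu(A)\,|R|^s.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Proof of the $L^p$ estimate}{Proof of the Lp estimate}}
\label{sec:proof}

For a truncated ball $E=B_q(m,r)\cap\R^d_+$, let $b=\inf_E\Sigma$ and define
the \emph{caps}
\[
 E_h=\{x\in E:\Sigma(x)<b+h\},\qquad h>0 .
\]
They are nonempty, bounded, open and convex. Choose $o\in\overline E$ with
$\Sigma(o)=b$. By convexity,
\begin{equation}\label{eq:contract}
 o+\theta(E_h-o)\subset E_{\theta h},\qquad 0<\theta\le1 .
\end{equation}

\subsection{The volume of a cap}

It is convenient to treat $x_{d+1}:=\Sigma(x)$ as an additional coordinate of
$x\in\R^d$. For $1\le j\le d+1$, the range of $x_j$ on a given cap is an open
interval $I_j$. We call the lengths $\ell_j=|I_j|$ the \emph{widths} of the
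cap.

\begin{lemma}\label{lem:volume}
If the widths of $E_h$ satisfy $\ell_1\ge\dots\ge\ell_d$, then
\[
 \ell_{d+1}\le2d\,\ell_d\qquad\text{and}\qquad
 |E_h|\gtrsim\ell_2\cdots\ell_{d+1}.
\]
\end{lemma}

\begin{proof}
Since $E=E_{2dr}$, we may suppose that $h\le2dr$. By \eqref{eq:contract}, $E_h$
contains a translate of $\frac h{2dr}E$. Both $m$ and $m+re_d$ lie in
$\overline E$, so $\ell_d\ge h/(2d)\ge\ell_{d+1}/(2d)$.

For the volume, we compare $E_h$ with the polytope
\[
 P=\{x\in\R^d:x_j\in I_j\text{ for }1\le j\le d+1\}.
\]
Choose $z\in E_h$ such that $z_1$ is the midpoint of $I_1$. The conditions
\[
 x_j\in z_j+\tfrac1{6d}(I_j-z_j),\qquad 2\le j\le d+1,
\]
define a parallelepiped of volume $(6d)^{-d}\ell_2\cdots\ell_{d+1}$. It lies in
$P$, because $x_1=x_{d+1}-x_2-\dots-x_d$ and so
$|x_1-z_1|<(\ell_2+\dots+\ell_{d+1})/(6d)\le\ell_1/2$ on it. Thus it is enough
to show that $|E_h|\ge(d+1)^{-d}|P|$. For $q=\infty$ we have $E_h=P$, so let
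$q<\infty$.

Put $T=b+h$, $\Delta=\{x\in\R^d_+:\Sigma(x)<T\}$ and $\Phi(x)=|x-m|_q^q$. Then
\[
 E_h=\{x\in\Delta:\Phi(x)<r^q\}\subset P\subset\Delta .
\]
There are $a\in\overline\Delta$ and $\lambda\ge0$ such that
$\lambda\Sigma(a)=\lambda T$ and, for each $j\le d$,
\[
 a_j\text{ minimizes }t\mapsto|t-m_j|^q+\lambda t\text{ on }[0,\infty).
\]
Indeed, if $\Sigma(m)\le T$, take $a=m$ and $\lambda=0$. Otherwise take
$a_j=\max(m_j-\tau,0)$, with $\tau>0$ chosen to make $\Sigma(a)=T$, and
$\lambda=q\tau^{q-1}$. The displayed convex function then has derivative zero
at $m_j-\tau$, also when $q=1$, so its minimum on $[0,\infty)$ is attained at
$a_j$. In either case,
\begin{equation}\label{eq:split}
 \Phi(x)-\Phi(a)=\sum_{j=1}^d
 \Bigl[|x_j-m_j|^q-|a_j-m_j|^q+\lambda(x_j-a_j)\Bigr]+\lambda(T-x_{d+1}),
\end{equation}
and all $d+1$ terms on the right are nonnegative on $\Delta$.

It follows that each term is less than $r^q-\Phi(a)$ on $E_h$. The $j$-th term
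depends only on $x_j$, so it obeys the same bound on $P$. For $x\in P$,
convexity now gives
\[
 \Phi\Bigl(a+\frac{x-a}{d+1}\Bigr)\le\Phi(a)+\frac{\Phi(x)-\Phi(a)}{d+1}<r^q,
 \qquad a+\frac{x-a}{d+1}\in\Delta .
\]
Hence $a+(P-a)/(d+1)\subset E_h$, and $|E_h|\ge(d+1)^{-d}|P|$.
\end{proof}

\subsection{Weighted cap estimates}

\begin{proposition}\label{prop:cell}
For every truncated ball $E$ and every integer $n\ge1$, there is a cell
$Q_n\supset E_n$ with $\omega(Q_n)\lesssim n^{ds}\,\omega(E_1)$.
\end{proposition}

\begin{proof}
List the coordinates so that the widths of $E_n$ satisfy
$\ell_1\ge\dots\ge\ell_d$, and let $u$ be the map belonging to this order.
Let $R=u_1(E_n)\times\dots\times u_d(E_n)$, the smallest rectangle containing
$u(E_n)$, and take $Q_n=u^{-1}(R)$.

Since $S_k=x_{d+1}-\sum_{k<j\le d}x_j$, the oscillation of $S_k$ on
$\overline{E_n}$ is at most
\[
 L_k:=\ell_{k+1}+\dots+\ell_{d+1},\qquad 1\le k\le d .
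\]
By Lemma~\ref{lem:volume}, $L_k\le3d\,\ell_{k+1}$, and so
$L_1\cdots L_d\lesssim|E_n|$. Put $\sigma_k=\sup_{E_n}S_k>0$. Given $k<d$,
choose $z\in\overline{E_n}$ with $S_{k+1}(z)=\sigma_{k+1}$. For $x\in E_n$,
using $0<u_k(x)<1$ and $L_{k+1}\le L_k$, we get
\[
 \Bigl|u_k(x)-\frac{S_k(z)}{\sigma_{k+1}}\Bigr|
 =\frac{\bigl|S_k(x)-S_k(z)-u_k(x)\bigl(S_{k+1}(x)-S_{k+1}(z)\bigr)\bigr|}
       {\sigma_{k+1}}
 \le\frac{2L_k}{\sigma_{k+1}} .
\]
So the $k$-th side of $R$ has length at most $4L_k/\sigma_{k+1}$ for $k<d$, and
the last side has length at most $L_d$. By \eqref{eq:contract} with
$\theta=1/n$, and then \eqref{eq:jacobian},
\[
 |R|\lesssim\frac{|E_n|}{\sigma_2\cdots\sigma_d}
 \le\frac{n^d\,|E_1|}{\sigma_2\cdots\sigma_d}\le n^d\,|u(E_1)| .
\]
Lemma~\ref{lem:weight} with $A=u(E_1)$ yields
$\omega(Q_n)=\nu(R)\lesssim n^{ds}\nu(A)=n^{ds}\omega(E_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

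Let $f\in L^p(\R^d_+,d\mu_\alpha)$ and put $g=e^{-\Sigma/p}|f|$. We shall show
that
\begin{equation}\label{eq:pointwise}
 e^{-\Sigma(x)/p}M^+f(x)\lesssim\mathcal Ng(x),\qquad x\in\R^d_+ .
\end{equation}

Take a truncated ball $E$ containing $x$, and set $\kappa=\min(1/p,1/p')>0$.
For $y\in E$, the numbers $\Sigma(x)-b$ and $\Sigma(y)-b$ are nonnegative. If
$n\ge1$ is the least integer with $x,y\in E_n$, one of them is at least $n-1$.
Therefore
\[
 e^{b-\Sigma(x)/p-\Sigma(y)/p'}
 =e^{-(\Sigma(x)-b)/p-(\Sigma(y)-b)/p'}
 \le\sum_{n\ge1}e^{-\kappa(n-1)}\one_{E_n}(x)\one_{E_n}(y).
\]
Moreover, $\mu_\alpha(E)\ge e^{-b-1}\omega(E_1)$ and
$|f|\,d\mu_\alpha=e^{-\Sigma/p'}g\,d\omega$. With the cells $Q_n$ of
Proposition~\ref{prop:cell}, we obtain
\begin{align*}
 \frac{e^{-\Sigma(x)/p}}{\mu_\alpha(E)}\int_E|f|\,d\mu_\alpha
 &\lesssim\frac1{\omega(E_1)}\int_E
    e^{b-\Sigma(x)/p-\Sigma(y)/p'}g(y)\,d\omega(y)\\
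 &\lesssim\sum_{n:\,x\in E_n}\frac{n^{ds}e^{-\kappa n}}{\omega(Q_n)}
    \int_{Q_n}g\,d\omega
 \le\mathcal Ng(x)\sum_{n\ge1}n^{ds}e^{-\kappa n}.
\end{align*}
The series converges, and taking the supremum over $E$ proves
\eqref{eq:pointwise}. By Lemma~\ref{lem:strong},
\[
 \norm{M^+f}_{L^p(d\mu_\alpha)}=\norm{e^{-\Sigma/p}M^+f}_{L^p(d\omega)}
 \lesssim\norm g_{L^p(d\omega)}=\norm f_{L^p(d\mu_\alpha)} .
\]
No constant in the argument depends on $q$, so the theorem follows from
Lemma~\ref{lem:orthant}.\qed

\end{document}
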